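\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\otyp}{\mathsf{o}}
\newcommand{\arr}{\mathbin{\to}}
\newcommand{\Gg}{\mathcal{G}}
\newcommand{\ord}{\mathsf{ord}}
\newcommand{\gar}{\mathsf{gar}}
\newcommand{\ad}{\mathsf{ad}}
\newcommand{\BT}{\mathsf{BT}}
\newcommand{\Ask}{\mathsf{Ask}}
\newcommand{\Eve}{\mathrm{Eve}}
\newcommand{\Adam}{\mathrm{Adam}}
\newcommand{\symb}[1]{\langle#1\rangle}
\newcommand{\go}[1]{\rightsquigarrow_{#1}}

\title{Higher-Order Model Checking by Restarting Calls}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the order-reduction theorem stated by Parys (2021):
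a recursion scheme of order $n$ that generates a parity game can be turned into one of order $n-1$, with the same winner and at most exponentially larger.
Applied $n$ times, the theorem yields the optimal algorithm for higher-order model checking.

As in earlier reductions, Eve declares which priority she can guarantee before a function reaches its argument.
Earlier reductions check the declaration by keeping track of visited priorities.
We instead replace the argument by one fixed priority followed by a restart of the function, so that the parity condition itself performs the check.
The translation then commutes with substitution, and its correctness follows from a single simulation that serves both players.
The only external result about games in the proof is positional determinacy.
The construction also avoids an error in the original transformation, which we exhibit on a scheme with four rules.
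\end{abstract}

\section{Introduction}

A higher-order recursion scheme is a simply-typed functional program that outputs a possibly infinite tree.
Ong~\cite{Ong} proved that acceptance of this tree by an alternating parity automaton is decidable, and $n$\textsf{-EXPTIME}-complete for schemes of order $n$.
Later proofs use collapsible pushdown automata~\cite{HMOS,CPG}, intersection types~\cite{KO}, Krivine machines~\cite{SW}, or models of a $\lambda Y$-calculus with priorities~\cite{Wal19}.
By a standard product with the automaton, the task is to find the winner of a parity game generated by a scheme.

Parys~\cite{Parys21} proposed to do this by lowering the order of the scheme one unit at a time, until a finite game remains.
His transformation removes trailing arguments of ground type.
Whenever such an argument is passed to a function, Eve declares what she can guarantee about the greatest priority visited before the argument is reached,
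and Adam either accepts the declaration or asks for it to be checked.

The difficulty lies in the check.
The argument may be wrapped in other terms and handed to other functions, which emit priorities of their own before reaching it.
Existing proofs therefore carry information about priorities along the computation.
It appears as annotations of type assumptions~\cite{KO}, as residuals~\cite{SW}, as rank-awareness of an automaton~\cite{CPG}, or as shifted declarations~\cite{Parys21}.

In this paper we prove the order-reduction theorem with a transformation that keeps no record of visited priorities.
When a function under check reaches a removed argument, it emits a priority determined by the declaration, and starts again.
This closes a cycle, whose greatest priority is even exactly when the declaration was respected.
The restart is an ordinary recursive call, so it can be passed around like any other term.

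The proof shrinks accordingly.
The argument of~\cite{Parys21} introduces terms and infinite trees with explicit substitutions, two further rewriting relations, and two coinductive equalities between trees.
It then transfers strategies using contractions and extensions of priority sequences, in one version for each player.
We need only a lemma about the declaration gadget and one simulation on finite terms (Section~\ref{sec:correctness}).
Unlike the reduction of~\cite{CPG}, ours has a single stage and needs no translation between schemes and automata.
Dropping the bookkeeping also repairs an error: the shifts of~\cite{Parys21} miss some priorities, and this can change the winner (Remark~\ref{rem:error}).

Several ingredients come from earlier work.
Declarations originate in Walukiewicz's solution of pushdown games~\cite{Wal01}, as does the idea of skipping the completed calls in a play.
The gadget, the translation of types, and the method of estimating sizes are those of Parys~\cite{Parys20,Parys21}, who builds on Asada and Kobayashi~\cite{AK}.
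Testing a guarantee about exits by closing them into loops appears, for finite open parity games, in the \emph{loop construction} of Watanabe~\cite{Watanabe}.
Our contribution is to express such loops inside a scheme of lower order, and to derive the short correctness proof from this.
The resulting complexity bounds for model checking are known.

\section{Preliminaries}\label{sec:prelim}

We put $[k]=\{1,\dots,k\}$. The empty word is $\varepsilon$.

\paragraph{Recursion schemes.}
\emph{Types} are given by the grammar $\alpha::=\otyp\mid\alpha\arr\alpha$.
Each type has the form $\alpha_1\arr\dots\arr\alpha_k\arr\otyp$, with arrows grouped to the right.
Its \emph{arity} is $k$. Its \emph{order} is $0$ if $k=0$, and $1+\max_i\ord(\alpha_i)$ otherwise.
In $\alpha^\ell\arr\beta$ the argument type $\alpha$ is repeated $\ell$ times.

\emph{Terms} are built from typed nonterminals and typed variables by well-typed application $K\,L$, and by \emph{node constructors} $\symb{b,K_1,\dots,K_k}$.
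In the latter, $b$ is a label, and both the constructor and all $K_i$ have type $\otyp$.
A term has the order of its type, and is \emph{closed} if it contains no variables.
Substitutions are simultaneous and respect types.

A \emph{recursion scheme} $\Gg$ consists of finitely many nonterminals, among them a starting nonterminal $X_0$ of type $\otyp$, and of one rule $X\,y_1\dots y_k\to R$ for each nonterminal $X$.
Both sides of the rule have type $\otyp$, and the variables of $R$ are among the \emph{parameters} $y_1,\dots,y_k$.
The \emph{reduct} of $X\,K_1\dots K_k$ is then $R[K_1/y_1,\dots,K_k/y_k]$.
The order $\ord(\Gg)$ is the greatest order of a nonterminal.

A closed term of type $\otyp$ generates a tree as follows.
If taking reducts leads from it to $\symb{b,K_1,\dots,K_k}$, the root has label $b$, and its subtrees are generated by $K_1,\dots,K_k$.
If no constructor is ever reached, the tree is a single leaf with a special label.
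The tree generated by $X_0$ is denoted $\BT(\Gg)$.

\paragraph{Parity games.}
A \emph{parity game} is a countable directed graph with an initial vertex, in which every vertex has a finite nonempty set of successors and a label from $\{\Eve,\Adam\}\times[d]$, for some fixed $d$.
The label gives the \emph{owner} of the vertex, who chooses the successor, and its \emph{priority}.
Even priorities are \emph{good} for Eve, and odd ones for Adam.
An infinite path is won by the player for whom the $\limsup$ of its priorities is good.
A strategy is \emph{positional} if its choices depend only on the current vertex.

\begin{fact}[\cite{EJ,Zielonka}]\label{fact:positional}
In every parity game, one of the players has a positional strategy that wins all plays from the initial vertex.
\end{fact}

We call $\Gg$ a \emph{parity recursion scheme} if its labels are pairs of an owner and a priority, and $\BT(\Gg)$ has no leaves.
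Then $\BT(\Gg)$ is a parity game.
We write constructors as $\symb{\wp,p,K_1,\dots,K_k}$, and shorten $\symb{\Eve,p,K}$ to $\symb{p,K}$.

It will be convenient to play on terms.
The vertices of the \emph{term game} of $\Gg$ are the closed terms reachable from the initial vertex $X_0$ by the following moves.
A term $\symb{\wp,p,K_1,\dots,K_k}$ has owner $\wp$, priority $p$, and successors $K_1,\dots,K_k$.
Any other term has owner Eve, priority $1$, and its reduct as the only successor.
The unfolding of this game is $\BT(\Gg)$ with finite chains of vertices of priority $1$ inserted, so the two games have the same winner.

Eve's preference between priorities is the usual linear order
\[
  \dots\prec5\prec3\prec1\prec2\prec4\prec6\prec\cdots.
\]
We write $\preceq_\Eve$ for $\preceq$, and $\preceq_\Adam$ for its reverse.
Thus, if $p\preceq_\wp q$ and $p$ is good for $\wp$, so is $q$.
The \emph{partner} $\bar r$ of a priority $r$ is $r+1$ for odd $r$, and $r-1$ for even $r$.

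\begin{lemma}\label{lem:order}
For all priorities and for either player $\wp$,
\begin{enumerate}
\item[(a)] if $p\preceq_\wp q$, then $\max(p,s)\preceq_\wp\max(q,s)$;
\item[(b)] $\max(m,\bar r)$ is even if and only if $r\preceq m$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) How two distinct numbers compare in $\preceq_\wp$ depends only on which of them is greater, and on the parity of that one.
If the two maxima differ, the greater of them is the greater of $p$ and $q$, and it stands on the same side.

(b) For even $r$, both sides say that $m$ is even and $m\geq r$.
For odd $r$, both say that $m$ is even or $m\leq r$.
\end{proof}

\section{Transformation}\label{sec:transformation}

Our goal is the following theorem, where $|\Gg|$ is the size of $\Gg$, recalled in Section~\ref{sec:complexity}.
It is Theorem~3.1 of~\cite{Parys21}, with the running time made explicit and with one polynomial for all orders.

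\begin{theorem}\label{thm:main}
There are a polynomial $P$ and an exponential-time algorithm that, given a parity recursion scheme $\Gg$ of order $n\geq1$,
outputs a parity recursion scheme $\Gg^\dag$ of order $n-1$ such that $\BT(\Gg^\dag)$ and $\BT(\Gg)$ have the same winner, and $|\Gg^\dag|\leq2^{P(|\Gg|)}$.
\end{theorem}

\paragraph{Intuitions.}
Take a call $X\,L$ of a nonterminal with rule $X\,z\to R$, where $z$ has type $\otyp$.
A play starts in $R$, and may reach $z$ after seeing some greatest priority $m$; it then continues in $L$.
We separate these two phases.
Eve first names a priority $r$, promising that $r\preceq m$ whenever $z$ is reached.
By naming an even number greater than all priorities, she promises that $z$ is not reached at all.
Adam may \emph{accept} a promise of the first kind, and then the play visits priority $r$ and moves to $L$.
He may also \emph{challenge} any promise, and then the play moves to a new nonterminal $X^r$ of type $\otyp$, with the rule
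\[
  X^r\to R[\symb{\bar r,X^r}/z].
\]
A round from $X^r$ back to $X^r$ has greatest priority $\max(m,\bar r)$.
By Lemma~\ref{lem:order}(b), this number is even precisely when Eve has kept her promise.

A function passed as an argument is replaced by the list of all its variants, since we do not yet know which promise will be made about it.
For example, consider the scheme
\begin{equation}\label{eq:example}
  S\to X\,S,\qquad X\,z\to Y\,z\,I,\qquad Y\,y\,f\to\symb{2,y},\qquad I\,x\to x,
\end{equation}
where $S$ is the starting nonterminal, $x,y,z$ have type $\otyp$, and $f$ has type $\otyp\arr\otyp$.
It generates a single branch with all priorities equal to $2$.
With promises $r\in[4]$, the two middle rules become
\[
  X^r\to Y\,\symb{\bar r,X^r}\,I^1\,I^2\,I^3\,I^4,\qquad Y\,y\,f^1\,f^2\,f^3\,f^4\to\symb{2,y}.
\]
Eve wins by always promising $2$.
Each acceptance produces priority $2$, and a challenge produces $2,1,2,1,\dots$.
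The rule for $Y$ does not need to know that its argument is being used to check a promise.

\paragraph{Formal definition.}
Let $\Gg$ be a parity recursion scheme, and let $d$ be the least even number \emph{strictly greater} than all priorities in its rules.
We assume that every constructor in $\Gg$ has a child.
A childless one never contributes a node to $\BT(\Gg)$, so it can be replaced by $X_0$.

Write a type $\alpha$ as $\alpha_1\arr\dots\arr\alpha_k\arr\otyp^\ell\arr\otyp$ with $\ell$ as large as possible.
We call $\gar(\alpha)=\ell$ its \emph{ground arity}, also writing $\gar(M)$ for a term $M$ of this type, and we put
\[
  \alpha^\dag=(\alpha_1^\dag)^{d^{\gar(\alpha_1)}}\arr\dots\arr(\alpha_k^\dag)^{d^{\gar(\alpha_k)}}\arr\otyp.
\]
In particular $\alpha^\dag=\otyp$ when $\ord(\alpha)\leq1$. By induction, $\ord(\alpha^\dag)=\max(0,\ord(\alpha)-1)$.

The exchange between the players is carried out by the gadget
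\[
  \Ask(U_1,\dots,U_d;V)=\symb{\Eve,1,C_1,\dots,C_{d-1},U_d},
  \quad\text{where }C_r=\symb{\Adam,1,U_r,\symb{r,V}}.
\]

A term $M$ of type $\alpha$ has a \emph{variant} $M^w$ of type $\alpha^\dag$ for every word $w\in[d]^{\gar(\alpha)}$.
The word holds one promise for each trailing ground argument.
We write $\vec M$ for the list of all variants in lexicographic order.
If $M$ has type $\otyp$, we write $M^\dag$ for its only variant $M^\varepsilon$.
Variants of nonterminals are new nonterminals, and variants of variables are new variables, except that $z^\dag=z$ for a variable $z$ of type $\otyp$.
For other terms,
\begin{align*}
  \symb{\wp,p,K_1,\dots,K_k}^\dag&=\symb{\wp,p,K_1^\dag,\dots,K_k^\dag},\\
  (K\,L)^w&=\Ask(K^{1w},\dots,K^{dw};L^\dag)&&\text{if }\ord(K)=1,\\
  (K\,L)^w&=K^w\,\vec L&&\text{if }\ord(K)\geq2.
\end{align*}
These terms are well defined, because $\gar(K)$ equals $\gar(K\,L)+1$ in the second line and $\gar(K\,L)$ in the third.
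The choice between these two lines depends only on types, which substitution preserves.
Hence induction on $M$ gives
\begin{equation}\label{eq:subst}
  (M[K_1/y_1,\dots,K_k/y_k])^w=M^w[\vec K_1/\vec y_1,\dots,\vec K_k/\vec y_k].
\end{equation}

The scheme $\Gg^\dag$ starts from $X_0^\dag$.
For each rule $X\,y_1\dots y_k\,z_1\dots z_\ell\to R$ of $\Gg$, where $\ell=\gar(X)$, and for each $w=r_1\dots r_\ell\in[d]^\ell$, it has the rule
\begin{equation}\label{eq:rule}
  U\to\symb{1,R^\dag[\symb{\bar r_1,U}/z_1,\dots,\symb{\bar r_\ell,U}/z_\ell]},
  \qquad\text{where }U=X^w\,\vec y_1\dots\vec y_k.
\end{equation}
Every right-hand side begins with a constructor, and every constructor has a child, so $\Gg^\dag$ is a parity recursion scheme.
If $\Gg$ has order $n\geq1$, then $\Gg^\dag$ has order $n-1$.
We bound its size in Section~\ref{sec:complexity}, and compare the winners in Section~\ref{sec:correctness}.

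\begin{remark}\label{rem:error}
The transformation of~\cite{Parys21} (we refer to the arXiv version of May 2021) replaces $z_i$ by a term that is won by Eve if the current declaration is odd, and lost otherwise.
The declaration is updated by the priorities written above $z_i$ \emph{in the same rule}.
On scheme~\eqref{eq:example} this changes the winner.
The available declarations there are $1$, $2$, and $4$.
No priority stands above $z$ in $Y\,z\,I$, so for declarations $2$ and $4$ the nonterminal $Y$ receives a term lost by Eve, and the play enters this term.
Eve must therefore always declare $1$.
Adam always accepts, only priority $1$ is visited, and Adam wins, although Eve wins the original game.
The step of the proof that fails is the substitution lemma in Appendix~D of that paper, for $\symb{2,y}[z/y]$ with declaration $2$ for $z$.
Its counterpart here is Equality~\eqref{eq:subst}, in which there are no declarations to update.
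\end{remark}

\section{Complexity}\label{sec:complexity}

We use the measures of~\cite{Parys21}.
The \emph{size} $|M|$ of a term counts its occurrences of nonterminals, variables, applications, and constructors.
A rule with $k$ parameters and right-hand side $R$ contributes $|R|+k$ to $|\Gg|$.
The \emph{application depth} $\ad(M)$ is $0$ for a nonterminal or variable $f$.
It is $1+\max_i\ad(M_i)$ for $f\,M_1\dots M_j$ with $j\geq1$, and $\max_i\ad(M_i)$ for $\symb{b,M_1,\dots,M_j}$.
We say that $\Gg$ has \emph{arities at most $a$} if this bound holds for the types of its nonterminals and for all types occurring inside them.

\begin{lemma}\label{lem:size}
Suppose that $\Gg$ has arities at most $a\geq1$, and that its right-hand sides have application depth at most $h$.
Then $\Gg^\dag$ has arities at most $a\cdot d^a$, and $|\Gg^\dag|\leq6a\cdot d^{a(3h+2)}\cdot|\Gg|$.
\end{lemma}

\begin{proof}
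Let $c=d^a\geq2$. Every term has at most $c$ variants, which gives the bound on arities.

We show by induction that $|M^w|\leq c^{3\,\ad(M)}|M|$.
Only the case $M=f\,M_1\dots M_j$ with $j\geq1$ needs a calculation.
Here $M^w$ is a $d$-ary tree of gadgets of depth at most $a$, whose at most $c$ leaves are applications of variants of $f$.
The gadgets have at most $3c$ constructors in total.
For each $i$, variants of $M_i$ are inserted at most $c^2$ times, each with at most one application. Thus
\[
  |M^w|\leq4c+c^2\sum_{i=1}^j\bigl(1+c^{3(\ad(M)-1)}|M_i|\bigr)\leq c^{3\,\ad(M)}|M|.
\]
Rule~\eqref{eq:rule} has at most $ac$ parameters, so $|\symb{\bar r_i,U}|\leq2+2ac$.
The rule therefore contributes at most $ac+1+(2+2ac)|R^\dag|\leq6ac^{3h+1}|R|$.
Each rule of $\Gg$ gives at most $c$ such rules.
\end{proof}

Clearly $h\leq|\Gg|$. The size counts neither the values of priorities nor the types, so to bound $d$ and $a$ we first normalize $\Gg$.
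Renumbering priorities, while preserving their order and parity, gives $d\leq2|\Gg|+2$.
Next, call a type \emph{long} if its arity exceeds $|\Gg|$.
No closed term has a long type, since its head is a constructor or a nonterminal.
A rule with a parameter of long type is thus never used, and we change its right-hand side to $X_0$.
Now no subterm of a right-hand side has a long type, so the rules remain well typed when we replace all outermost long types inside types by $\otyp$.
If this lowers the order, we restore it by adding an unused nonterminal with all arities at most $1$.

We can now take $a=|\Gg|$, and Lemma~\ref{lem:size} gives $|\Gg^\dag|\leq2^{O(|\Gg|^3)}$.
The new rules are written down directly from their definition, and the length of each type grows by a factor of $O(d^{an})$.
So the running time is exponential in the length of the input, as Theorem~\ref{thm:main} requires.

\begin{remark}
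The finer, linear bound of~\cite{Parys21} follows after the usual preprocessing~\cite{Parys20}.
In each rule $X\,y_1\dots y_k\to R$, working from the inside out, replace every argument $K$ of an application in $R$ by $Y\,y_1\dots y_k$.
Here $Y$ is a fresh nonterminal with the rule $Y\,y_1\dots y_k\,x_1\dots x_j\to K\,x_1\dots x_j$.
This preserves the tree and the order, at most doubles $a$, multiplies the size by $O(a)$, and ensures $h\leq2$.
Lemma~\ref{lem:size} then yields size $d^{O(a)}|\Gg|$ and arities $d^{O(a)}$.

After $n$ such rounds we have a scheme of order $0$, whose term game is finite and has at most $d+2n$ priorities.
For fixed $n$, its size is linear in $|\Gg|$ and $n$-fold exponential in a polynomial of $a$ and $d$.
Games of size $N$ with $e$ priorities can be solved in time $2^{\mathrm{poly}(e)}N^{O(1)}$~\cite{Calude}.
This gives both the $n$\textsf{-EXPTIME} and the fixed-parameter algorithm.
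\end{remark}

\section{Correctness}\label{sec:correctness}

By Fact~\ref{fact:positional}, some player $\wp$ has a positional winning strategy in the term game of $\Gg^\dag$.
We show that the same player wins the term game of $\Gg$, which completes the proof of Theorem~\ref{thm:main}.
From now on, ``good'' means good for $\wp$.

\paragraph{The strategy graph.}
Let $H$ consist of the vertices and edges used by plays from $X_0^\dag$ that follow the strategy.
As the strategy is positional, $\wp$ wins every infinite path in $H$.
The \emph{leader} of a finite path is the greatest priority of its vertices, not counting the last one; it is $1$ for a path without edges.
For $m\in[d]$, we write $U\go{m}V$ if $H$ has a path from $U$ to $V$ with at least one edge and with leader $q\preceq_\wp m$.
This relation has two properties.
\begin{enumerate}
\item[(H1)] If $U\go{m}V\go{m'}W$, then $U\go{\max(m,m')}W$.
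\item[(H2)] If $U_0\go{m_0}U_1\go{m_1}\cdots$, then $\limsup_jm_j$ is good. In particular, if $U\go{m}U$, then $m$ is good.
\end{enumerate}
Property (H1) follows from Lemma~\ref{lem:order}(a).
For (H2), let $q_j\preceq_\wp m_j$ be the leaders of the witnessing paths.
These paths form an infinite path in $H$, so $\limsup_jq_j$ is good.
Take a finite interval of indices on which the maximum of each of the two sequences equals its $\limsup$.
Lemma~\ref{lem:order}(a) gives $\limsup_jq_j\preceq_\wp\limsup_jm_j$, so the latter is good too.

The next lemma is the only place where we distinguish between Eve and Adam.

\begin{lemma}\label{lem:call}
Let $M=N\,L_1\dots L_\ell$, where $N$ has type $\otyp^\ell\arr\otyp$, and let $\eta$ be a substitution such that $M^\dag\eta$ is a vertex of $H$.
There is a word $w=r_1\dots r_\ell\in[d]^\ell$ such that
\begin{enumerate}
\item[(i)] $H$ has a path with leader $1$ from $M^\dag\eta$ to $N^w\eta$, and
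\item[(ii)] for all $i\in[\ell]$ and $m\in[d-1]$, if $\max(m,\bar r_i)$ is good, then $M^\dag\eta\go{m}L_i^\dag\eta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider first a single vertex $Q=\Ask(U_1,\dots,U_d;V)$ of $H$.
We find $r$ such that a path of $H$ with leader $1$ goes from $Q$ to $U_r$, and such that $Q\go{m}V$ whenever $m<d$ and $\max(m,\bar r)$ is good.

If $\wp=\Eve$, let her strategy choose the $r$-th child of $Q$.
If $\max(m,\bar r)$ is even, then $r\preceq m\prec d$ by Lemma~\ref{lem:order}(b).
So $r\neq d$, and Adam can accept. This gives a path to $V$ with leader $r\preceq m$.

If $\wp=\Adam$, say that $r$ is \emph{challenged} if $r=d$ or his strategy moves from $C_r$ to $U_r$.
Take the $\preceq$-least challenged $r$.
If $\max(m,\bar r)$ is odd, then $m\prec r$ by Lemma~\ref{lem:order}(b).
So his strategy accepts $m$. This gives a path to $V$ with leader $m$.

Now choose $r_\ell,\dots,r_1$ in this order, obtaining $r_i$ from the vertex $(N\,L_1\dots L_i)^{r_{i+1}\dots r_\ell}\eta$.
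This vertex is a gadget with $V=L_i^\dag\eta$ and $U_r=(N\,L_1\dots L_{i-1})^{r\,r_{i+1}\dots r_\ell}\eta$.
By the previous choices, it is reached in $H$ from $M^\dag\eta$ by a path with leader $1$.
Both claims follow.
\end{proof}

\paragraph{Transferring the strategy.}
We describe how $\wp$ plays in the term game of $\Gg$.
At each time $t=0,1,\dots$ we keep a term $M_t$ of type $\otyp$, starting from $M_0=X_0$.
Besides the nonterminals and labels of $\Gg$, it may contain variables $z_{s,i}$ of type $\otyp$, with $s<t$.
Such a variable stands for the $i$-th trailing ground argument of a call made at time $s$.
On creation it receives two values that never change: a closed term $\theta(z_{s,i})$ of $\Gg$, and a closed term $\eta(z_{s,i})$ of $\Gg^\dag$.
The current vertex of the play is $M_t\theta$, and its counterpart in $\Gg^\dag$ is
\[
  V_t=M_t^\dag\eta.
\]

The step from $t$ to $t+1$ records a priority $p_t<d$; we put $p[s,t)=\max(1,p_s,\dots,p_{t-1})$.
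It also chooses an earlier time as the \emph{parent} of $t+1$.
Times thus form a tree with root $0$, in which we count every time among its own ancestors.
We maintain the following invariant.
\begin{enumerate}
\item[(a)] $V_t$ is a vertex of $H$, and if $s$ is the parent of $t$, then $V_s\go{p[s,t)}V_t$.
\item[(b)] If $z_{s,i}$ occurs in $M_t$, then $s+1$ is an ancestor of $t$.
\end{enumerate}
It holds for $t=0$. The next step depends on the head of $M_t$.
\begin{enumerate}
\item \emph{Node:} $M_t=\symb{\wp',p,K_1,\dots,K_k}$.
Both $M_t\theta$ and $V_t$ are constructors with label $(\wp',p)$ and $k$ children.
If $\wp'=\wp$, the positional strategy chooses the $j$-th child of $V_t$ for some $j$, and $\wp$ moves to $K_j\theta$.
Otherwise the opponent moves to some $K_j\theta$.
We set $M_{t+1}=K_j$ and $p_t=p$, and the parent of $t+1$ is $t$.
In both situations $H$ has an edge from $V_t$ to $V_{t+1}$, which gives (a).

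\item \emph{Call:} $M_t=X\,K_1\dots K_k\,L_1\dots L_\ell$, where $\ell=\gar(X)$ and the rule for $X$ is $X\,y_1\dots y_k\,z_1\dots z_\ell\to R$.
Take $w=r_1\dots r_\ell$ from Lemma~\ref{lem:call} for $N=X\,K_1\dots K_k$, and let $U_t=N^w\eta$. We set
\begin{gather*}
  M_{t+1}=R[K_1/y_1,\dots,K_k/y_k,z_{t,1}/z_1,\dots,z_{t,\ell}/z_\ell],\\
  \theta(z_{t,i})=L_i\theta,\qquad\eta(z_{t,i})=\symb{\bar r_i,U_t},\qquad p_t=1,
\end{gather*}
and the parent of $t+1$ is $t$.
The play makes its only possible move, from $M_t\theta$ to the reduct $M_{t+1}\theta$.
By Equality~\eqref{eq:subst},
\[
  V_{t+1}=R^\dag[\vec K_1\eta/\vec y_1,\dots,\vec K_k\eta/\vec y_k,\symb{\bar r_1,U_t}/z_1,\dots,\symb{\bar r_\ell,U_t}/z_\ell].
\]
Hence, by Rule~\eqref{eq:rule}, the reduct of $U_t=(X^w\,\vec K_1\dots\vec K_k)\eta$ is $\symb{1,V_{t+1}}$.
Lemma~\ref{lem:call}(i) gives a path in $H$ with leader $1$ from $V_t$ to $U_t$.
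So $U_t\go{1}V_{t+1}$ and $V_t\go{1}V_{t+1}$, which gives (a).

\item \emph{Return:} $M_t=z_{s,i}$.
Let $L_i$ and $r_i$ be those of the call at time $s$.
We set $M_{t+1}=L_i$ and $p_t=1$, and the parent of $t+1$ is $s$.
The play does not move, because $M_{t+1}\theta=M_t\theta$.

Let $m=p[s+1,t)$, which equals $p[s,t+1)$ since $p_s=p_t=1$.
By (b), the time $s+1$ is an ancestor of $t$.
Starting from $U_s\go{1}V_{s+1}$, and applying (a) and (H1) along the tree path from $s+1$ to $t$, we get $U_s\go{m}V_t$.
But $V_t=\symb{\bar r_i,U_s}$, so
\[
  U_s\go{\max(m,\bar r_i)}U_s.
\]
By (H2), the priority $\max(m,\bar r_i)$ is good.
Lemma~\ref{lem:call}(ii), for the call at time $s$, now says that $V_s\go{m}L_i^\dag\eta=V_{t+1}$, which gives (a).
\end{enumerate}
In all three cases, each variable of $M_{t+1}$ either is some $z_{t,i}$ or occurs in the term kept at the parent of $t+1$.
So (b) is preserved as well.

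\paragraph{The strategy is winning.}
Fix any behavior of the opponent.
After a return to the call at time $s$, the term contains only variables created before $s$.
There are thus only finitely many returns in a row, and the construction yields an infinite play.
Its priorities are $p_0,p_1,\dots$, without the $1$'s recorded at returns.
We have to show that $\limsup_tp_t$ is good.

In the tree of times, every $s$ has at most two children.
Indeed, a child other than $s+1$ comes from a return to the call at time $s$, and we claim that there is at most one such return.
The parent of $t+1$ is always an ancestor of $t$; for returns this follows from (b).
So a time that has ceased to be an ancestor of the current time never becomes one again.
This happens to $s+1$ at the first return to the call at time $s$.
By (b), no variable $z_{s,i}$ occurs afterwards, which proves the claim.

By K\H{o}nig's lemma, the tree has an infinite branch $0=t_0<t_1<\cdots$. Invariant (a) gives
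\[
  V_{t_0}\go{p[t_0,t_1)}V_{t_1}\go{p[t_1,t_2)}V_{t_2}\go{p[t_2,t_3)}\cdots.
\]
By (H2), the priority $\limsup_jp[t_j,t_{j+1})=\limsup_tp_t$ is good.
Thus $\wp$ wins the term game of $\Gg$, and Theorem~\ref{thm:main} is proved.\qed

\section{Final remarks}

The simulation never examines how a variable $z_{s,i}$ travels through higher-order arguments.
Whatever its route, reaching it closes a cycle in the graph of a positional winning strategy, and the leader of such a cycle is good.
This is why the proof for arbitrary order is no longer than for order $1$, and why it needs no assumption of safety or of homogeneous types.

There are two small costs in comparison with~\cite{Parys21}.
We use positional determinacy where that paper uses plain determinacy, and each round may add two priorities.
Neither affects the theorem or the complexity classes derived from it.
Like the original transformation, ours creates all variants of every nonterminal, so we do not expect it to compete with practical model checkers.

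\end{document}
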